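# Width-Based Automated Theorem Proving with Irredundant Witnesses and Unbounded Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Oliveira Oliveira and Urmian showed that a conjecture built from finite dynamic programming cores can be tested on all graphs of width at most $k$ in time $2^{O(\beta\mu)}$. Here $\beta$ is the number of bits in a local witness and $\mu$ is the number of witnesses in a table. We strengthen this theorem in two ways. First, we replace $\mu$ by the size $\rho$ of a largest irredundant set of witnesses. Our algorithm discovers the redundancies by itself. Second, we replace finiteness by finite integer index, so that linear inequalities between unbounded invariants can be tested and their best constants computed.

The exponent $\beta\rho$ is optimal, unconditionally and already for treewidth one. Without finite index the problem is undecidable. As applications, Tutte's flow conjectures and each fixed case of Hadwiger's conjecture can be tested on graphs of treewidth at most $k$ in time $2^{2^{O(k)}}$, improving on $2^{2^{O(k\log k)}}$. The conjectures of Tuza and Jones can be tested in double-exponential time.

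## 1 Introduction

### 1.1 Motivation

Many open conjectures in graph theory have been verified for graphs of small treewidth, usually by a case analysis that must be redone for each new width. Width-based automated theorem proving [1] seeks to replace these analyses by one algorithm.

**Problem 1.** Given dynamic programming algorithms for some graph properties and invariants, a statement about them, and an integer $k$, decide whether the statement holds for all graphs of width at most $k$.

The main theorem of de Oliveira Oliveira and Urmian [1] solves Problem 1 for combinations of $\ell$ coherent, finite, internally polynomial DP-cores. Its running time is
$$f(k)^{O(r)}\cdot 2^{O(\ell r\beta\mu)}, \tag{1}$$
where $r$ and $f$ are the arity and the complexity of the class of decompositions, and $\beta$ and $\mu$ bound the bitlength and the multiplicity of the cores.

This theorem has two limitations. First, it pays for every witness in a table, including those that the others make unnecessary. To remove them, the designer of the core must find a cleaning function and prove it correct. Second, a finite core takes only finitely many values at each width. This excludes the vertex cover number, the domination number, and even the number of vertices. For such invariants, [1] gives a test only up to a prescribed size of the decomposition.

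### 1.2 Our Results

We work with cores whose transitions carry integer costs, and obtain three results.

1. Our main result (Theorem 11) solves Problem 1 for linear inequalities, subject to arbitrary conditions on finite cores, in time
$$f(k)^{O(r)}\cdot 2^{O(\ell r\beta\rho)}\cdot I^{O(\ell r)}. \tag{2}$$
The *irredundance* $\rho$ is at most the size of a table, and can be superpolynomially smaller. The number $I$ is the integer index of the unbounded invariants, with $I=1$ if there are none. The algorithm is given neither $\rho$ nor $I$. The theorem of [1] is a special case. In all our applications, the last factor of (2) is absorbed by the middle one.

2. We rule out three natural strengthenings (Section 4). The exponent $\beta\rho$ cannot be replaced by $o(\beta\rho)$, whether $\rho$ is constant, exponential in $\beta$, or in between. Unless $\mathrm P=\mathrm{NP}$, one cannot replace $\rho$ by the multiplicity under the best possible cleaning function. Finally, the problem is undecidable if the index may be infinite.

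3. We obtain the following bounds for treewidth at most $k$ (Section 5).

| Statement | Bound in [1] | New bound |
|---|---|---|
| Hadwiger's conjecture for $c$ colors | $2^{2^{O(k\log k+c^2)}}$ | $2^{2^{O(k\log c+c^2)}}$ |
| Tutte's flow conjectures | $2^{2^{O(k\log k)}}$ | $2^{2^{O(k)}}$ |
| Tuza's conjecture | not covered | $2^{2^{O(k^2)}}$ |
| Jones' conjecture | not covered | $2^{2^{O(k\log k)}}$ |

### 1.3 Related Work

The framework of [1] has since been equipped with state canonization and early pruning [2], and has been implemented [3]. These techniques exploit symmetries between labels and hypotheses closed under subgraphs. Their termination guarantees still rely on finite cores.

The rank-based approach of Bodlaender, Cygan, Kratsch and Nederlof [4] removes redundant partial solutions using an explicit matrix factorization. It is used in [1] as a cleaning function for Hamiltonicity. We use it only in the analysis of examples. For word automata, Kuperberg and Majumdar [5] studied subset constructions that keep only small sets of states.

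Finite integer index is due to Bodlaender and van Antwerpen-de Fluiter [6]. When a suitable bound on the spread of a table is known, one can normalize tables by hand [7, 8]. Our bounded defect condition is a variant of the separability condition from which Fomin, Lokshtanov, Saurabh and Thilikos [9] derive finite integer index. Particular applications in Section 5 could also be obtained by programming these techniques into each core. Theorem 11 requires no such programming.

Our algorithm refines a hypothesis by counterexamples, an idea from Angluin's learning algorithm [10] and its extension to weighted tree automata [11]. The object learned here is a cleaning function, which makes each hypothesis checkable in polynomial time. Our time lower bound adapts the argument of Swernofsky and Wehar [12] for intersections of tree automata. The additional issue is coherency: a core must behave correctly on every decomposition of every graph.

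## 2 Preliminaries

Graphs are finite and loopless, and may have parallel edges. We recall the notions needed from [1].

A *treelike decomposition class* of arity $r\ge1$ provides, for each $k$, a ranked alphabet $\Sigma_k$ of arity at most $r$, a regular set $L_k$ of terms, and a graph $\mathcal G(\tau)$ for each $\tau\in L_k$. Up to isomorphism, these are the graphs of width at most $k$. The alphabets and languages increase with $k$. The class has *complexity* $f(k)\geq k+2$ if $\Sigma_k$ and a tree automaton $\mathcal A_k$ for $L_k$ with at most $f(k)$ states can be constructed in time $f(k)^{O(r)}$.

Treewidth is realized by *instructive tree decompositions*, with $r=2$ and $f(k)=2^{k+1}$. Such a term builds a graph with at most $k+1$ labeled *active* vertices. Its symbols create the empty graph, introduce an active vertex, introduce an edge between active vertices, forget a label, or join two graphs along their active vertices.

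A *DP-core* assigns a set of local witnesses to each node of a term. It applies a transition function to all tuples of witnesses of the children, and a cleaning function to the union of the results. The set at the root determines an acceptance bit and an output string. The core is *coherent* if both depend only on the isomorphism type of the graph. Its *bitlength* and *multiplicity* bound the length of a witness and the size of a set. It is *finite* if its bitlength is bounded in terms of $k$, and *internally polynomial* if its operations take polynomial time.

A *weighted automaton* $D$ over an alphabet $\Sigma$ has a finite set $W$ of witnesses, transitions $a(w_1,\dots,w_j)\xrightarrow{c}w$ with costs $c\in\mathbb Z$, and final costs $\mathrm{Final}\colon W\to\mathbb Z\cup\{\infty\}$. We write $\|D\|$ for the size of its explicit description, including the alphabet. The cost of a run is the sum of the costs of its transitions. Let $x_\tau(w)$ be the least cost of a run on $\tau$ with $w$ at the root, where $\min\emptyset=\infty$. The *value* $F(\tau)$ is the minimum, over all runs on $\tau$, of the cost of the run plus the final cost at its root.

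We call $D$ *costless* if all transitions have cost zero. It is *Boolean* if, moreover, all final costs are $0$ (accept) or $\infty$ (reject). It is *deterministic* if each left-hand side $a(w_1,\dots,w_j)$ has exactly one transition.

A *table* is a function $z\colon W\to\mathbb Z\cup\{\infty\}$. Its *support* is the set where it is finite. It is *normalized* if its minimum is $0$ or its support is empty. Put
$$\hat a(z_1,\dots,z_j)(w)=\min\Big\{c+\sum_i z_i(w_i)\;:\;a(w_1,\dots,w_j)\xrightarrow{c}w\Big\}.$$
Then $x_{a(\tau_1,\dots,\tau_j)}=\hat a(x_{\tau_1},\dots,x_{\tau_j})$.

A *context* $C$ is a term with one hole $\square$, and $C[\tau]$ is the result of filling the hole with $\tau$. Algorithms store terms as directed acyclic graphs with shared subterms. The following standard facts are proved in Appendix A.

**Lemma 2.** *In (a) and (b), final costs may also be $-\infty$.*

*(a) One can decide in time $\|D\|^{O(1)}$ whether $F(\tau)\ge0$ for all $\tau$.*

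*(b) A term of least value among those of height at most $h$ can be found in time $(\|D\|+h)^{O(1)}$.*

*(c) If two deterministic weighted automata with at most $N$ witnesses compute different functions, they differ on a term of height at most $2N^2$.*

## 3 Weighted Dynamic Programming Cores

**Definition 3 (Weighted Cores).** A *weighted core* of bitlength $\beta(k)\ge1$ is a sequence of weighted automata $D[k]$ over $\Sigma_k$, where $D[k]$ has at most $2^{\beta(k)}$ witnesses and can be constructed in time $(f(k)2^{\beta(k)})^{O(r)}$. It is *coherent*, and *computes* the graph invariant $p$, if $D[k]$ has value $p(\mathcal G(\tau))$ on every $\tau\in L_k$, for every $k$.

A finite, internally polynomial DP-core can be viewed as a costless core in two ways.

- If it uses no cleaning and only its acceptance bit matters, it is already a Boolean core. Its reachable witnesses are found by forward search.
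- In general, we can *pack* it. Take its reachable sets as witnesses, and encode the acceptance bit and the output string in the final cost. This gives a deterministic costless core of bitlength $O(\beta\mu)$.

### 3.1 Complexity Measures

Fix a weighted automaton $D$. A *restricted context* $K$ is a context $\bar K$ together with a set of permitted witnesses at each node off the path from the hole to the root. An ordinary context is identified with the restricted context that permits everything.

Let $y_K(w)$ be the least cost, including the final cost, of a run on $\bar K$ that has $w$ at the hole and uses only permitted witnesses. Write
$$\langle z,K\rangle=\min_w\,\big(z(w)+y_K(w)\big).$$
Thus $y_K\ge y_{\bar K}$ and $\langle x_\tau,\bar K\rangle=F(\bar K[\tau])$.

**Definition 4 (Irredundance).** We say that $K$ *selects* $w$ at $\tau$ if
$$x_\tau(w)+y_K(w)=F(\bar K[\tau])<\infty .$$
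A set $S\subseteq W$ is *irredundant at $\tau$* if, for each $w\in S$, some restricted context selects $w$ at $\tau$ and selects no other member of $S$. The table equal to $x_\tau$ on $S$ and to $\infty$ elsewhere is then an *irredundant table*.

The *irredundance* $\rho$ is the largest size of an irredundant set, taken to be at least $1$. We let $N$ be the number of irredundant tables up to additive constants.

An irredundant set lies in the support of $x_\tau$. Hence $\rho\le\mu$ for a core without cleaning, and $\rho=1$ for a packed core. Restricted contexts are needed because witnesses will be deleted in all branches of a term at once.

**Definition 5 (Index and Defect).** Terms $\tau$ and $\tau'$ are *equivalent* if there is an integer $c$ with $F(C[\tau])=F(C[\tau'])+c$ for all contexts $C$. The *index* $I$ is the number of equivalence classes.

The *defect* is at most $\Delta\in\mathbb N$ if there are integer-valued functions $g,g'$ such that $|F(C[\tau])-g(\tau)-g'(C)|\le\Delta$ whenever $F(C[\tau])<\infty$.

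Both notions depend only on $F$. For treewidth, a core can record the active labels and have no run on terms outside $L_k$. Its index then depends only on the invariant and on $k$. It is finite whenever the invariant has finite integer index [6] with respect to gluing graphs along their active vertices.

**Lemma 6.** *Let $\nu=|W|$.*

*(a) If $D$ is costless, then $N\le(\nu+1)^\rho$.*

*(b) If $D$ has index $I$, then $N\le I(\nu+1)^\rho$.*

*(c) If $D$ has defect at most $\Delta$, then $N\le((2\Delta+1)\nu+1)^\rho$.*

*Proof.* There are at most $(\nu+1)^\rho$ possible supports, which proves (a).

If $K$ selects $w$ at $\tau$, then so does $C=\bar K$. For any $\tau'$ with $x_{\tau'}(w)<\infty$ we have $F(C[\tau'])\le x_{\tau'}(w)+y_C(w)<\infty$. Therefore
$$x_\tau(w)-x_{\tau'}(w)\le F(C[\tau])-F(C[\tau']). \tag{3}$$

Suppose that $w$ is selected at both $\tau$ and $\tau'$, possibly by different contexts. If the two terms are equivalent with constant $c$, applying (3) in both directions gives $x_\tau(w)=x_{\tau'}(w)+c$. So an irredundant table is determined, up to a constant, by its support and the class of its term. This proves (b).

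Under the hypothesis of (c), inequality (3) shows that $x_\tau(w)-g(\tau)$ and $x_{\tau'}(w)-g(\tau')$ differ by at most $2\Delta$. After subtracting $g(\tau)$, each witness therefore has at most $2\Delta+1$ possible finite entries in irredundant tables. ∎

The next lemma is the argument behind the rank-based approach [4], stated for $\rho$.

**Lemma 7.** *Let $M$ be a nonzero matrix over a field, with rows indexed by $W$. Suppose that whenever $y_K(w)<\infty$, there is a column $c$ with $M(w,c)\ne0$ such that $M(w',c)\neq0$ implies $y_K(w')\le y_K(w)$. Then $\rho\le\operatorname{rank}M$.*

*Proof.* Let $S$ be irredundant at $\tau$. For $w\in S$, take a restricted context selecting only $w$ from $S$, and let $c_w$ be the corresponding column. If $w'\in S\setminus\{w\}$ and $M(w',c_w)\ne0$, then $x_\tau(w')>x_\tau(w)$, since otherwise $w'$ would also be selected. Ordering $S$ by $x_\tau$ makes $(M(w',c_w))_{w',w\in S}$ triangular with nonzero diagonal. ∎

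### 3.2 Learning a Cleaning Function

Let $E$ be a finite set of restricted contexts containing $\square$. For each $K\in E$ we store only the vectors $y_K$ and $y_{\bar K}$. Call $K$ *applicable* to a table $u$ if $\langle u,K\rangle=\langle u,\bar K\rangle$.

To compute $\mathrm{Clean}_E(u)$, scan the support of $u$ in a fixed order. Replace an entry by $\infty$ whenever this leaves $\langle\cdot,K\rangle$ unchanged for all $K\in E$ applicable to the original table $u$. This operation commutes with adding constants. Its result $z$ has two properties.

- **(C1)** $\langle z,K\rangle=\langle u,K\rangle$ for every $K\in E$ applicable to $u$.
- **(C2)** For each $w$ in the support of $z$, there is a $K\in E$ applicable to $u$ such that $\langle z,K\rangle$ is finite and is attained only at $w$.

Property (C2) holds when $w$ is scanned and kept, and later deletions preserve it.

For $\tau=a(\tau_1,\dots,\tau_j)$, define recursively
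$$u_\tau=\hat a(z_{\tau_1},\dots,z_{\tau_j}),\qquad z_\tau=\mathrm{Clean}_E(u_\tau).$$
Then $x_\tau\le u_\tau\le z_\tau$. By induction, $z_\tau(w)$ is the least cost of a run ending in $w$ that uses, at every subterm $\sigma$, a witness in the support of $z_\sigma$.

The set $E$ may be too small, in which case cleaning loses optimal runs. A *discrepancy* is a pair $(\tau,K)$ such that
$$\langle x_\tau,K\rangle=F(\bar K[\tau])<\langle u_\tau,K\rangle .$$
Every discrepancy can be traced to one faulty cleaning step.

**Lemma 8.** *From $D$, $E$ and a discrepancy $(\tau,K)$, one can compute in polynomial time a proper subterm $\sigma$ of $\tau$ and a restricted context $K'$ such that $K'$ is applicable to $u_\sigma$ and $\langle z_\sigma,K'\rangle>\langle u_\sigma,K'\rangle$.*

*Proof.* Write $\tau=a(\tau_1,\dots,\tau_j)$. We have $j\ge1$, since $u_\tau=x_\tau$ at a leaf. For $0\le i\le j$, let
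$$v_i=\big\langle\hat a(z_{\tau_1},\dots,z_{\tau_i},x_{\tau_{i+1}},\dots,x_{\tau_j}),K\big\rangle .$$
This sequence is nondecreasing, and $v_0=F(\bar K[\tau])<v_j$. Choose the first $i$ with $v_i>v_0$, and put $\sigma=\tau_i$.

Let $\bar K'$ be the context of this occurrence of $\sigma$ in $\bar K[\tau]$. To define $K'$, keep the restrictions of $K$, and at each subterm $\sigma'$ of $\tau_1,\dots,\tau_{i-1}$ permit only the support of $z_{\sigma'}$. For every table $z$,
$$\langle z,K'\rangle=\big\langle\hat a(z_{\tau_1},\dots,z_{\tau_{i-1}},z,x_{\tau_{i+1}},\dots,x_{\tau_j}),K\big\rangle. \tag{4}$$
In particular,
$$\langle x_\sigma,K'\rangle=v_0=F(\bar K'[\sigma])<\langle z_\sigma,K'\rangle .$$
If $\langle u_\sigma,K'\rangle>v_0$, then $(\sigma,K')$ is a discrepancy and we recurse. Otherwise
$$v_0=\langle x_\sigma,\bar K'\rangle\le\langle u_\sigma,\bar K'\rangle\le\langle u_\sigma,K'\rangle\le v_0 ,$$
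so $\sigma$ and $K'$ are as required.

The recursion follows one path of $\tau$. Formula (4), applied to tables with a single zero entry, gives $y_{K'}$. The same formula with $\bar K$ and uncleaned tables gives $y_{\bar K'}$. ∎

**Theorem 9 (Determinization).** *There is an algorithm that, given only a weighted automaton $D$ with $N<\infty$, constructs an equivalent deterministic automaton with at most $N$ witnesses in time $(\|D\|N^r)^{O(1)}$. If $D$ is costless, so is the result.*

*Proof.* Start with $E=\{\square\}$ and repeat the following round.

**Step 1: exploration.** We build a set $Q$ of normalized tables, initially empty. Each $q\in Q$ comes with a term $\tau_q$ such that $z_{\tau_q}$ equals $q$ up to a constant.

While some symbol $a$ of arity $j\ge0$ and some tuple $q_1,\dots,q_j\in Q$ remain untreated, let $\tau=a(\tau_{q_1},\dots,\tau_{q_j})$ and check that
$$\langle u_\tau,\bar K\rangle=\langle x_\tau,\bar K\rangle\quad\text{for all }K\in E. \tag{5}$$
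If this fails for some $K$, go to Step 3 with the discrepancy $(\tau,\bar K)$. Otherwise write
$$\mathrm{Clean}_E(\hat a(q_1,\dots,q_j))=q+c,$$
where $q$ is normalized and $c=0$ if the support is empty. Record the transition $a(q_1,\dots,q_j)\xrightarrow{c}q$. If $q$ is new, add it to $Q$ with $\tau_q=\tau$.

**Step 2: verification.** The recorded transitions, with final costs $\langle q,\square\rangle$, form a deterministic automaton $B$. Since $\square$ is always applicable, its value is
$$F_B(\tau)=\langle z_\tau,\square\rangle=\langle u_\tau,\square\rangle\ge F(\tau).$$
It remains to test the reverse inequality. Form the product of $D$ and $B$, subtracting the transition costs of $B$ from those of $D$. The final cost of $(w,q)$ is $\infty$ if $\mathrm{Final}(w)=\infty$. Otherwise it is $\mathrm{Final}(w)-\langle q,\square\rangle$, which may be $-\infty$. Since $B$ is deterministic, the product has negative value on $\tau$ exactly when $F(\tau)<F_B(\tau)$.

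Apply Lemma 2(a). If no such term exists, output $B$. Otherwise find one of least height by applying Lemma 2(b) with $h=0,1,\dots$. Then $(\tau,\square)$ is a discrepancy.

**Step 3: refinement.** Apply Lemma 8, add $K'$ to $E$, and start a new round.

*Every table in $Q$ is irredundant up to a constant.* Let $\tau$ satisfy (5), let $w$ be in the support of $z_\tau$, and take $K$ from (C2). By (C1), applicability and (5),
$$F(\bar K[\tau])\le x_\tau(w)+y_K(w)\le z_\tau(w)+y_K(w)=\langle u_\tau,K\rangle=\langle u_\tau,\bar K\rangle=F(\bar K[\tau]).$$
These quantities are finite. Hence $z_\tau(w)=x_\tau(w)$, and $K$ selects $w$. This holds throughout the support, so the uniqueness in (C2) shows that $K$ selects no other member of the support. Thus $|Q|\le N$ in every round.

*There are at most $|\Sigma|N^{r+1}$ refinements.* Let $\sigma=a(\sigma_1,\dots,\sigma_j)$ be the subterm returned in Step 3. Let $q,q_1,\dots,q_j$ be the normalizations of $z_\sigma,z_{\sigma_1},\dots,z_{\sigma_j}$. They all lie in $Q$. For a discrepancy from Step 2, this holds because exploration was completed. For one from Step 1, it holds because every proper subterm of $\tau$ is one of the stored terms.

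The context $K'$ is applicable to $u=\hat a(q_1,\dots,q_j)$, and restricting $u$ to the support of $q$ increases $\langle u,K'\rangle$. By (C1), once $K'\in E$, cleaning $u$ never produces that support again. So the tuple $(a,q_1,\dots,q_j,q)$ arises in at most one refinement. All its tables come from one fixed set of $N$ tables, which proves the bound.

*Running time.* We have shown that the algorithm terminates. In particular, $F$ is computed by a deterministic automaton with at most $N$ witnesses. Lemma 2(c) now shows that the terms found in Step 2 have height at most $2N^2$. Those of Step 1 have height at most $N$.

Each new context consists of an old context and part of one such term. Every context therefore has at most $|\Sigma|N^{r+1}(r+1)^{O(N^2)}$ nodes, and all stored numbers have $(\|D\|N)^{O(1)}$ bits. Each round consequently takes time $(\|D\|N^r)^{O(1)}$.

Finally, if $D$ is costless, all finite table entries are zero, so $B$ is costless. ∎

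A deterministic automaton has finite index, because terms reaching the same witness are equivalent. Together with Lemma 6(b), this shows that the algorithm halts exactly when the index is finite. In particular, bounded defect implies finite index.

### 3.3 Inclusion Test for Linear Combinations

**Definition 10 (Linear Combinations).** Let coherent weighted cores $D_1,\dots,D_\ell$ compute $p_1,\dots,p_\ell$. The *profile* of a graph $G$ lists $p_i(G)$ for each costless core, and records whether $p_i(G)<\infty$ for each other core.

A *linear combinator* is a polynomial-time function that maps profiles to integer vectors $(\lambda_0,\dots,\lambda_\ell)$. It defines the property consisting of all graphs $G$ such that
$$\lambda_0+\sum_{i\,:\,p_i(G)<\infty}\lambda_i\,p_i(G)\ge0,$$
where $\lambda$ is the vector assigned to the profile of $G$.

**Theorem 11 (Inclusion Test for Linear Combinations).** *Consider a treelike decomposition class of arity $r$ and complexity $f$. Let $\mathbb P$ be defined by a linear combinator from coherent weighted cores $D_1,\dots,D_\ell$. Suppose that at width $k$ all the cores have bitlength at most $\beta$ and irredundance at most $\rho$, and that those which are not costless have index at most $I\geq1$. Then one can decide whether every graph of width at most $k$ belongs to $\mathbb P$ in time*
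$$f(k)^{O(r)}\cdot2^{O(\ell r\beta\rho)}\cdot I^{O(\ell r)} .$$
*If the cores which are not costless have defect at most $\Delta$, the time is at most*
$$f(k)^{O(r)}\cdot2^{O(\ell r\rho(\beta+\log(\Delta+1)))}.$$
*The algorithm is not given $\rho$, $I$ or $\Delta$. If all the cores are costless and the answer is negative, it returns a counterexample term of height at most $f(k)2^{O(\ell\beta\rho)}$.*

*Proof.* Apply Theorem 9 to each $D_i[k]$, obtaining a deterministic automaton $B_i$ with at most $N_i$ witnesses. The product $\mathcal A_k\times B_1\times\dots\times B_\ell$ has at most $f(k)\prod_iN_i$ states.

Consider a reachable state $q=(q_0,q_1,\dots,q_\ell)$ with $q_0$ final in $\mathcal A_k$. All terms reaching $q$ describe graphs with the same profile, which can be read from the final costs of $q_1,\dots,q_\ell$. Compute the corresponding vector $\lambda$, and let $J$ be the set of indices $i\geq 1$ with $\mathrm{Final}_i(q_i)<\infty$.

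Give each product transition the cost $\sum_{i\in J}\lambda_ic_i$, where $c_i$ is its cost in $B_i$. Give $q$ the final cost $\lambda_0+\sum_{i\in J}\lambda_i\mathrm{Final}_i(q_i)$, and all other states the final cost $\infty$. Since each $B_i$ is deterministic, every run on a term $\tau$ that ends in $q$ has total cost
$$\lambda_0+\sum_{i\in J}\lambda_i\,p_i(\mathcal G(\tau)).$$
Lemma 2(a) decides whether this is always nonnegative. The inclusion holds exactly when this test succeeds for every such $q$.

The total time is $(f(k)2^\beta2^{\ell}\prod_iN_i)^{O(r)}$, and Lemma 6 gives both bounds. If all the cores are costless, every term reaching a state that fails the test is a counterexample. Breadth-first search finds one whose height is less than the number of states. ∎

To recover (1), pack each core of [1]. The bitlength becomes $O(\beta\mu)$, and $\rho=I=1$. A combinator of [1] is expressed by taking $\lambda_0\in\{0,-1\}$ and $\lambda_1=\dots=\lambda_\ell=0$.

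**Corollary 12 (Best Constants).** *In the setting of Theorem 11, fix a polynomial-time decidable set of profiles. Let $p_1,\dots,p_t$, where $t\le \ell$, be finite on graphs with these profiles. Let $Z\subseteq\mathbb Z^t$ be the set of their value vectors on such graphs of width at most $k$.*

*(a) The coefficient vectors of the linear inequalities valid on $Z$ form a rational polyhedron. A given linear function can be optimized over it within the time bound of Theorem 11, times a polynomial in the size of that function.*

*(b) The set $Z$ is effectively semilinear. Hence one can decide whether it satisfies a given formula of Presburger arithmetic.*

*Proof.* Use the same product, with finite final costs at all states that have a chosen profile and a final $\mathcal A_k$-component. Treat $\lambda_0,\dots,\lambda_t$ as real variables. The system (6) of Appendix A is linear in $\lambda$ and in the potential $\pi$. It has a solution $\pi$ exactly when the inequality given by $\lambda$ is valid. Projection and linear programming give (a).

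By Parikh's theorem [13], the vectors counting the transitions in runs with a given root state form an effectively semilinear set. The set $Z$ is a finite union of affine images of such sets. ∎

## 4 Limits of the Inclusion Test

For fixed cores, the widths at which a conjecture holds form an initial segment of $\mathbb N$. A lower bound must therefore treat the cores as part of the input, as both the algorithm of [1] and ours do.

**Theorem 13 (Optimality).** *Let $m(n)$ be computable in time $n^{O(1)}$, with $1\le m(n)\le2^n$. From a binary string $\xi$ of length $n$, one can construct in polynomial time a program for a DP-core $D_\xi$ on instructive tree decompositions such that:*

1. *$D_\xi$ is finite, internally polynomial and coherent, and uses no cleaning;*
2. *it has bitlength $O((k+1)^2n)$, and $\rho\le\mu\le m(n)$;*
3. *for each fixed $k\ge1$, no deterministic Turing machine decides in time $O(2^{n\,m(n)})$ whether $D_\xi$ accepts all graphs of treewidth at most $k$.*

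The proof is in Appendix B. It excludes a running time of $2^{o(\beta\rho)}$ without any complexity assumption.

One might still hope to match the best cleaning function that a designer could supply. For a Boolean core, let $\mu^*$ be the least multiplicity attained by a cleaning function that only deletes witnesses and preserves the set of accepted terms.

**Proposition 14.** *Unless $\mathrm P=\mathrm{NP}$, no inclusion test for coherent Boolean cores over decomposition classes of arity two runs in time $(f(k)2^\beta)^{g(\mu^*)}$, for any function $g$.*

*Proof.* Let $\Sigma_k$ have a constant for each clause with at most three literals over $X_1,\dots,X_k$, and binary symbols $\mathrm{res}_1,\dots,\mathrm{res}_k$. Let $L_k$ contain all terms, and let distinct terms describe nonisomorphic graphs. We may take $f(k)=k+2$.

Given a 3-CNF formula $\varphi$, define a core whose witnesses are the literals and $\top$, all accepting. A clause produces its literals if it belongs to $\varphi$, and $\top$ otherwise. The transition $\mathrm{res}_i(w,w')$ produces $w$ if $w\ne X_i$. It produces $w'$ if $w=X_i$ and $w'\ne\neg X_i$, and nothing in the remaining case. This core is coherent and has bitlength $O(\log k)$.

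If $\varphi$ has a satisfying assignment, transitions map pairs of true witnesses to true witnesses. Hence all terms are accepted. Keeping one true witness is then a valid cleaning function, so $\mu^*\le3$ even if leaves are not cleaned.

If $\varphi$ is unsatisfiable, unfold a resolution refutation into a term, placing the premise containing $X_i$ on the left of $\mathrm{res}_i$. The witnesses at each node belong to the clause derived there. The term is therefore rejected.

Let $k$ be the number of variables of $\varphi$. Running the supposed test with the polynomial time limit for $\mu^*\le3$ decides satisfiability. ∎

Finally, the hypothesis on the index cannot be omitted. The following consequence of Krob's theorem [14] is proved in Appendix C.

**Proposition 15.** *For coherent weighted cores of unrestricted index, the problem in Theorem 11 is undecidable, even for treewidth one.*

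## 5 Applications of Theorem 11

We now specialize to treewidth $k\ge2$. Maximization invariants are handled by negating all costs. Triangle cover and triangle packing refer to edges of the underlying simple graph. Cycle packing refers to vertex-disjoint cycles.

**Theorem 16.** *There are coherent weighted cores with the following upper bounds. Here $H$ is a simple graph with $h\geq2$ vertices and $e$ edges.*

| Property or invariant | $\beta$ | $\rho$ | Defect |
|---|---|---|---|
| $c$-colorability, $c\geq 2$ | $O(k\log c)$ | $2^{O(k\log c)}$ | $0$ |
| Nowhere-zero $\mathbb Z_m$-flow, $m\le5$ | $O(k)$ | $2^{O(k)}$ | $0$ |
| Edge cut of size exactly $j$, $j\le3$ | $O(k)$ | $2^{O(k)}$ | $0$ |
| $H$-minor | $O(k\log(kh)+h+e)$ | $(2h+4)^{k+1}2^{h+e}$ | $0$ |
| Order, size, vertex cover, independence, matching, domination | $O(k)$ | $2^{O(k)}$ | $k+1$ |
| Feedback vertex set, cycle packing | $O(k\log k)$ | $2^{O(k\log k)}$ | $k+1$ |
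| Triangle cover, triangle packing | $O(k^2)$ | $2^{O(k^2)}$ | $\binom{k+1}2$ |

*The cores in the first four rows are Boolean.*

The proof is in Appendix D. For fixed $H$, the minor core has multiplicity $2^{\Omega(k\log k)}$ but irredundance $2^{O(k)}$. Each bound below follows by substituting the table into Theorem 11.

**Hadwiger's Conjecture.** The case $c$ asserts that every graph without a $K_{c+1}$-minor is $c$-colorable. It can be tested in time $2^{2^{O(k\log c+c^2)}}$, which is $2^{2^{O(k)}}$ for fixed $c$. A counterexample to the general conjecture has recently been announced [15]. The test decides whether one exists for given $c$ and $k$.

**Tutte's Flow Conjectures.** These assert a nowhere-zero $5$-flow in every bridgeless graph, a $4$-flow in every bridgeless graph without a Petersen minor, and a $3$-flow in every $4$-edge-connected graph. Each can be tested in time $2^{2^{O(k)}}$. For the first and third, the gain over [1] comes simply from guessing cuts. For the second, we also use the irredundance bound.

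**Tuza's Conjecture.** This asserts that the least number of edges meeting all triangles is at most twice the largest number of edge-disjoint triangles. It was proved for treewidth at most six in [16]. It can be tested in time $2^{2^{O(k^2)}}$. By Corollary 12, the best constant in place of $2$ at treewidth $k$ is rational and can be computed in the same time.

**Jones' Conjecture.** This asserts that the feedback vertex number of a planar graph is at most twice its cycle packing number [17]. Expressing planarity by two excluded minors gives a test in time $2^{2^{O(k\log k)}}$.

**Covering and Domination.** Comparing the vertex cover and domination numbers is given in [1] as an example of a combinator, but neither invariant has a finite core. Any linear inequality among the invariants in the fifth row can now be tested in time $2^{2^{O(k)}}$. The graphs may also be required to exclude any fixed finite set of simple minors.

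## 6 Conclusion and Future Directions

The cost of the inclusion test is governed by the irredundant witnesses of a core, and these can be found from the core alone. The same procedure handles every weighted core of finite index.

Our lower bounds concern the general test. They do not exclude faster methods for a particular conjecture, such as the removal of the term $c^2$ for Hadwiger's conjecture. We also have not determined the optimal dependence on $I$ when it exceeds $2^{O(\beta\rho)}$. Finally, Proposition 15 leaves room for tests designed for individual invariants of infinite index, such as the diameter.

## Appendix A. Proof of Lemma 2

(a) Delete every witness that occurs in no run whose root has final cost less than $\infty$. This is a reachability computation. If a remaining witness has final cost $-\infty$, answer no. Otherwise, we claim that $F\ge0$ exactly when some real function $\pi$ on the remaining witnesses satisfies
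$$\pi(w)\le c+\sum_i\pi(w_i),\qquad \pi(w)+\mathrm{Final}(w)\ge0. \tag{6}$$
The first inequality is imposed for each remaining transition $a(w_1,\dots,w_j)\xrightarrow{c}w$, and the second for each finite final cost.

Given $\pi$, induction yields $\pi(w)\le x_\tau(w)$, so $F\ge0$. Conversely, suppose $F\ge0$ and put $\pi(w)=\inf_\tau x_\tau(w)$. This is finite, because $w$ is reachable and some context completes it at finite cost. It satisfies (6). The equivalence also holds for real costs. For integer costs, linear programming decides (6) in polynomial time.

(b) For $i=0,\dots,h$ and each $w$, compute the least cost of a run of height at most $i$ ending in $w$, and store an optimal transition. The numbers have $(\|D\|+h)^{O(1)}$ bits. The stored transitions describe the required term.

(c) Let $\tau$ be a smallest term on which the automata differ. If a path has more than $2N^2$ nodes, three of them carry the same pair of witnesses. Cut at these nodes to write $\tau=C[C_1[C_2[\sigma]]]$.

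Each automaton has the same root witness on $\tau$ and on the three smaller terms $C[C_1[\sigma]]$, $C[C_2[\sigma]]$ and $C[\sigma]$. Its four values are therefore all infinite, or all finite with
$$F(\tau)=F(C[C_1[\sigma]])+F(C[C_2[\sigma]])-F(C[\sigma]).$$
The automata agree on the smaller terms, so they agree on $\tau$, a contradiction. ∎

## Appendix B. Proof of Theorem 13

Put $m=m(n)$ and $s=nm$. By the time hierarchy theorem, some language $L$ is decidable in time $2^{O(s)}$ but not in time $O(2^s)$. Deterministic time $2^{O(s)}$ equals alternating space $O(s)$ [18]. After enlarging the tape alphabet and adding a clock, we obtain an alternating machine for $L$ with one tape of $s$ cells, all of whose computations halt.

We may assume that the initial state is not halting and that each nonhalting configuration has two moves. We also let the state record the last move and the number of steps modulo $3$.

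**Encoding configurations.** Divide the tape into $m$ blocks of $n$ cells. The *control* of a configuration consists of its state, head position and scanned symbol. Encode controls and block contents by positive integers below $2^{bn}$, for a constant $b$.

For $0\le j\le m$, let $P_j$ be the least power of the $(j+1)$-st prime that is at least $2^{bn}$. These numbers are pairwise coprime and have $O(n)$ bits.

A pair of vertices joined by $t$ parallel edges is a *bundle* if $t\not\equiv0\pmod{P_0}$. Its control is $t\bmod P_0$, and its $j$-th block is $t\bmod P_j$. By the Chinese remainder theorem, every configuration is described by some $t$.

Call a graph a *certificate* if the following conditions hold.

1. Every bundle describes a configuration. In particular, the scanned symbol agrees with the block containing the head.
2. Every vertex meeting a bundle has one of three types.
   - A *start vertex* meets one bundle, its *premise*, which describes the initial configuration on $\xi$.
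   - An *accepting vertex* meets one bundle, its *conclusion*, whose state is accepting.
   - A *step vertex* meets a nonhalting *conclusion* and one or two *premises*. The premises describe one successor of an existential conclusion, or both successors of a universal one.
3. Every bundle is the conclusion at one of its ends.
4. There is a start vertex.

If $\xi\in L$, take an accepting computation tree and add a start vertex above its root. Join each node to its parent by a bundle describing the configuration of that node. This is a certificate of treewidth one.

Conversely, suppose that a certificate exists and $\xi\notin L$. Consider a bundle describing a configuration from which the machine does not accept. By conditions 2 and 3, some bundle describes a successor with the same property. Starting at a start vertex, we obtain an infinite computation, a contradiction.

**The core.** For $1\le j\le m$, let *test $j$* consist of conditions 1–4 with all blocks other than the $j$-th ignored. The controls determine the type of each vertex, the roles of its bundles, and the moves taken. Given the controls, a move acts on each block separately. A graph is therefore a certificate exactly when it passes all $m$ tests.

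Test $j$ can be carried out deterministically on any instructive tree decomposition. A witness stores:

- $j$, $P_0$, $P_j$ and the active labels;
- for each pair of active vertices, the number of edges between them modulo $P_0P_j$;
- for each active vertex, a list of its bundles to forgotten vertices, giving the control, the $j$-th block and the role at the forgotten end;
- two flags, recording whether a violation and a start vertex have been seen.

A fourth entry in a list is discarded and sets the violation flag. At a join, edge counts are added, lists are concatenated and flags are combined.

When a vertex is forgotten, all its edges have been introduced. We then check conditions 1 and 2 there, check condition 3 for its listed bundles, and pass its other bundles to the lists of their active ends. At the root, the remaining active vertices are treated in the same way.

The core $D_\xi$ creates one witness for each $j$ at a leaf, and joins only witnesses with the same $j$. A witness is accepting if its test fails. Thus $D_\xi$ accepts exactly the graphs that are not certificates, and is coherent. It has multiplicity at most $m$ and bitlength $O((k+1)^2n)$. The leaf set is computed in time $(kmn)^{O(1)}$, and the other operations take polynomial time.

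For every $k\ge1$, the core accepts all graphs of treewidth at most $k$ exactly when $\xi\notin L$. The choice of $L$ completes the proof. ∎

## Appendix C. Proof of Proposition 15

It is undecidable whether a given min-plus word automaton with integer weights has value at most $0$ on every word [14, 19]. Let $Q$ be the state set of such an automaton. Add two end markers to every word, and use their transitions to enforce the initial and final conditions.

Assign a distinct positive integer to each pair consisting of a letter and an element of $\mathbb Z_3$. Encode a marked word $a_1\cdots a_t$ by a path $v_0\cdots v_t$ in which the multiplicity of $v_{i-1}v_i$ is the code of $(a_i,i\bmod3)$. These *word graphs* are definable in monadic second-order logic with edge quantification. By Courcelle's theorem [20], we can construct a coherent Boolean core recognizing them.

For any graph $G$, let $p(G)$ be the minimum, over all maps $V(G)\to Q\times\mathbb Z_3$, of a sum over adjacent pairs. If the multiplicity of a pair encodes $(a,i)$ and its ends receive $(q,i-1)$ and $(q',i)$, it contributes the least weight of an $a$-transition from $q$ to $q'$. Every other adjacent pair contributes $\infty$.

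A coherent weighted core computes $p$. It stores the map on the active vertices and their edge multiplicities, capped just above the largest code. It charges each pair when the first of its ends is forgotten, or at the root.

On a word graph, a finite cost forces $v_i$ to receive the residue $i$. Hence $p$ equals the value of the word. The statement that every word graph satisfies $p\le0$ is expressed by a linear combinator, and word graphs have treewidth one. ∎

## Appendix D. Proof of Theorem 16

All cores record the active labels and have no runs on terms outside $L_k$. Except for minors, we use the trivial bound $\rho\le2^\beta$. Boolean cores have defect $0$.

The graph $\mathcal G(C[\tau])$ is obtained by gluing $\mathcal G(\tau)$, along its set $U$ of active vertices, to a graph $J_C$. Up to isolated vertices in $U$, the graph $J_C$ depends only on $C$.

### D.1 Colorings, Flows and Cuts

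For colorings, store the colors of the active vertices. For flows, store the net inflow in $\mathbb Z_m$ at each active vertex, and require it to vanish when the vertex is forgotten or the root is reached. For cuts, guess a side for each vertex. Store the sides of the active vertices, which sides are nonempty, and the number of crossing edges, rejecting if it exceeds three.

### D.2 Minors

For a map $\phi\colon V(\mathcal G(\tau))\to V(H)\cup\{0\}$, the *branch set* of $v\in V(H)$ is $\phi^{-1}(v)$. It is *closed* if it is nonempty, connected and contains no active vertex. Call $\phi$ a *partial model* if, in each branch set that is not closed, every component contains an active vertex.

The *trace* of a partial model is a pair $(s,\pi)$. The *signature* $s$ records the active labels, their images under $\phi$, which branch sets are closed, and which edges of $H$ are realized between branch sets. The partition $\pi$ groups the active vertices with nonzero image by their components within the branch sets.

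The witnesses are the traces of partial models. The restriction of a partial model to a subterm is again a partial model. At every node, the traces of the children and the image of any new vertex determine whether the result is a partial model, and determine its trace. This defines transitions whose runs correspond to partial models.

A trace is accepting if all edges of $H$ are realized and every branch set is closed or has exactly one block in $\pi$. The core thus accepts exactly the graphs with an $H$-minor. There are at most $(h+2)^{k+1}2^{h+e}$ signatures, which gives the bitlength.

To bound $\rho$, define a matrix $M$ over $\mathbb F_2$. Its rows are the witnesses, and its columns are all pairs $(s',\pi')$ of a signature and a partition refining the active parts of its branch sets. The entry at $((s,\pi),(s',\pi'))$ is $1$ exactly when $s=s'$ and each nonempty active part is a single block of the join $\pi\vee\pi'$.

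Suppose that $y_K(w)=0$, where $w=(s,\pi)$ is the trace of $\phi$. An accepting run permitted by $K$ extends $\phi$ to a model of $H$. Let $\psi$ be the restriction of this model to $J_{\bar K}$, and let $\pi'$ be the partition induced by the components of its branch sets there. Then $M(w,(s,\pi'))=1$.

Now let $w'$ be the trace of $\phi'$, with $M(w',(s,\pi'))=1$. We claim that $\phi'\cup\psi$ is a model of $H$. For a branch set meeting $U$, all components on both sides meet $U$, and the matrix condition connects them. The other branch sets and the edges of $H$ are accounted for by the common signature. The run of this model has the same witnesses off the path from the hole to the root, since these depend only on $\psi$. Hence $y_K(w')=0$, and Lemma 7 applies.

The rank is bounded as in [4]. Let $\pi,\pi'$ be partitions of a nonempty set $X$, and fix an element of $X$. The number of subsets that contain this element and are unions of blocks of both partitions is $2^{|\pi\vee\pi'|-1}$. It is odd exactly when the join has one block. The corresponding matrix therefore factors over $\mathbb F_2$ through dimension $2^{|X|-1}$. Taking tensor products over the branch sets, each signature contributes rank at most $2^{k+1}$. Thus
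$$\rho\le(2h+4)^{k+1}2^{h+e}.$$

For the claim about multiplicity, take $k$ active vertices and connect each pair through its own forgotten vertex. Every partition of the active vertices occurs in a trace, so $\mu=2^{\Omega(k\log k)}$.

### D.3 Vertex Parameters

For the fifth and sixth rows we use the standard dynamic programs [21, Section 7.3], charging the objective to the transitions. Those in the fifth row store a constant number of bits per active vertex. For feedback vertex set, a witness records the deleted active vertices and the partition of the others into components of the remaining forest. For cycle packing, it records the degrees of the active vertices and the pairing of path ends, and each completed cycle costs $-1$.

The number of edges has defect $0$. Apart from domination, the remaining invariants are additive over disjoint unions and change by at most one when a vertex is deleted. Deleting $U$ shows that their defect is at most $k+1$.

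For domination, let $g(\tau)$ and $g'(C)$ be the least numbers of vertices that must be added to $U$ to dominate $\mathcal G(\tau)$ and $J_C$, respectively. The domination number of the glued graph lies between $g(\tau)+g'(C)$ and $g(\tau)+g'(C)+k+1$.

### D.4 Triangles

Both cores store which pairs of active vertices are already adjacent. Their final costs are obtained by forgetting the remaining vertices optimally. The three vertices of a triangle are all active when the first of them is forgotten.

For triangle cover, also store a guessed triangle-free set of *kept* pairs of active vertices. It is extended when a vertex is introduced and must agree at joins. When a vertex is forgotten, pay one for each adjacent active pair containing it that is not kept.

For triangle packing, store the active pairs *used* by the triangles chosen so far. These sets must be disjoint at joins, where they are united. When $v$ is forgotten, choose triples of active vertices containing $v$, whose pairs are all distinct and unused, at cost $-1$ each. Mark their pairs as used, and require every used pair containing $v$ to be adjacent.

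Both cores have bitlength $O(k^2)$. Deleting all edges inside $U$ changes either invariant by at most $\binom{k+1}2$. After this deletion, every triangle lies on one side and the two sides share no adjacent pair, so both invariants are additive. This gives the stated defect. ∎
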